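\documentclass[aps,pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Spin-Balanced Cores in Two-Dimensional Fermi Gases Beyond Mean-Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the zero-temperature density profiles of a trapped, spin-imbalanced two-dimensional Fermi gas on the molecular side of the crossover. For a gas with $\cN$ flavors, the corrections to mean-field theory grow as powers of $z=(4/3\cN)\ln(E_b/E_F)$, where $E_b$ is the dimer binding energy and $E_F$ is the Fermi energy. We sum them to all orders at fixed $z$. The resulting free energy has no adjustable parameters and predicts both the contraction of the cloud and a spin-balanced core. For locally uniform states, the core exists at every imbalance up to $z=(1+\sqrt5)/2$, and below the polarization $1/z+1/(1+z)$ thereafter. For the limiting energy functional, we prove bounds on the critical polarization that allow for all spatially modulated states. We also obtain the couplings for harmonic axial confinement. The theory is controlled for large $\cN$ or large $\ln(E_b/E_F)$, and is not quantitative at the couplings measured so far.
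\end{abstract}

\maketitle

When two spin states of a Fermi gas are unequally populated, pairing competes with the need to accommodate the unmatched atoms. In two dimensions (2D), this competition takes place in the presence of strong quantum fluctuations. Atomic gases confined to single layers display the outcome directly in their density profiles.

Ong, Cheng, Arakelyan and Thomas~\cite{Ong} measured these profiles for $N_1$ majority and $N_2$ minority $^6$Li atoms. Their clouds were much smaller than mean-field Bardeen-Cooper-Schrieffer (BCS) theory predicts. A polaron free energy reproduced the radii, but not the spin-balanced core that appeared above a critical $N_2/N_1$. Mitra {\it et al.}~\cite{Mitra} then mapped the critical value $P_c$ of the polarization $P=(N_1-N_2)/(N_1+N_2)$, and saw condensates with polarized centers for $P>P_c$.

Previous theories describe parts of this behavior. BCS theory gives a core at every imbalance once $E_b/E_F>2-\sqrt2$~\cite{HeZhuang,VanSchaeybroeck}, so it has no critical polarization at strong binding. A mixture of dimers and excess atoms~\cite{PieriStrinati} does have one, and it reproduces the data of Ref.~\cite{Mitra} when its two couplings are fitted. Phase separation near full polarization has been inferred from variational and Monte Carlo energies~\cite{ParishLevinsen}. Pairing fluctuations~\cite{Wu} and neural-network wave functions~\cite{Lou} have been studied numerically. To our knowledge, no controlled calculation connects the mean-field regime to the dilute mixture.

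We give such a calculation, using the model with $\cN$ flavors of each spin~\cite{NikolicSachdev,Veillette}. The laboratory gas has $\cN=1$. BCS theory is the leading order in $1/\cN$, and Gaussian fluctuations are known to add logarithms at strong binding~\cite{SalasnichToigo,HeGPF}. The new step is to let $\cN$ and the logarithm grow together, holding fixed
\begin{equation}
z=\frac{4L}{3\cN},\qquad L=\ln\frac{E_b}{E_F}.
\label{eq:z}
\end{equation}
Here $E_F=\hbar\omega_\perp\sqrt{2N_1}$, and all atom numbers and densities are per flavor. Fluctuations then change the thermodynamics by amounts of order one, but can still be summed.

We summarize the results here and derive them in the Supplementary Information. Let $n=n_2$ be the dimer density, $u=n_1-n_2$ the density of unpaired atoms, and $\alpha=2\pi\hbar^2/m$. The energy density of a uniform state is
\begin{equation}
f=-E_b\,n+\alpha\left(\tfrac12u^2+g_a\,nu+\tfrac12g_d\,n^2\right),
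\label{eq:f}
\end{equation}
with atom-dimer and dimer-dimer couplings
\begin{equation}
g_a=\frac{2}{1+z},\qquad g_d=\frac{2}{1+3z/2}.
\label{eq:g}
\end{equation}
Corrections are of relative order $1/\cN$ and $E_F/E_b$.

First, consider the balanced cloud. Its radius, in units of the ideal Thomas-Fermi radius $R_{TF1}$, and its reduced central pressure are
\begin{equation}
\frac{R}{R_{TF1}}=\left(1+\tfrac32z\right)^{-1/4},\qquad
\tilde p=\left(1+\tfrac32z\right)^{-1}.
\label{eq:balanced}
\end{equation}
Both fall below the BCS value of $1$, as observed in Ref.~\cite{Ong}. The energy gap for an unpaired atom is $E_b/2+(g_a-g_d/2)\alpha n$. It grows with density, so excess atoms are driven away from the trap center.

Now we add the excess atoms, using the local density approximation and, for the moment, locally uniform states. If $g_d<g_a^2$, the balanced superfluid borders the fully polarized gas across a density jump, and there is a core for every $P<1$. If $g_d>g_a^2$, a polarized superfluid shell lies between them, and the core exists only for $P<P_0$, where
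\begin{equation}
P_0=\frac{g_a(2g_a-g_d)}{g_d(2-g_a)}.
\label{eq:P0general}
\end{equation}
With Eq.~\ref{eq:g}, the two cases meet at $z_0=(1+\sqrt5)/2$, and
\begin{equation}
P_0=\begin{cases}1,&z\le z_0,\\[2pt]
\dfrac1z+\dfrac1{1+z},&z\ge z_0.\end{cases}
\label{eq:P0}
\end{equation}
For $z\ge z_0$, the critical ratio is therefore $N_2/N_1=(z^2-z-1)/(z^2+3z+1)$. In both cases the core radius obeys
\begin{equation}
\frac{R_c^2}{R_{TF1}^2}=\frac12\sqrt{g_d\Big(1+\frac{N_2}{N_1}\Big)}
\left(1-\sqrt{\frac{P}{P_0}}\right).
\label{eq:Rc}
\end{equation}
The majority and minority radii and the central densities also have closed forms. At $z=0$ they reduce to the BCS results of Ref.~\cite{VanSchaeybroeck}. For $z\gg1$ the couplings take the logarithmic form of dilute 2D gases~\cite{Schick,BertainaGiorgini}, which holds also for $\cN=1$.

Eq.~\ref{eq:P0general} shows what the polaron model lacks. Its interaction energy is $y_m\alpha n_1n_2$, where $y_m$ is the polaron energy in units of the majority Fermi energy. If the density dependence of $y_m$ is neglected, this gives $g_a=1+y_m$ and $g_d=2(1+y_m)$. Then $2g_a-g_d=0$ and $P_0=0$. A core requires two independent couplings.

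Modulated phases are a concern in 2D, and we do not assume that they are absent. The large-$\cN$ limit yields an energy functional for arbitrary inhomogeneous states. For this functional we prove
\begin{align}
P_0\le P_c\le1.25\,P_0&\qquad(z\ge2.1),\label{eq:bound1}\\
P_c>0.58&\qquad(0\le z\le2.1).\label{eq:bound2}
\end{align}
For $z\ge2.1$, the field that first polarizes the superfluid is exactly the gap given above. This property is lost below a value $z_*$ fixed by the sharp Lieb-Thirring constant, with $1.84<z_*<2.1$. For $z_0<z<z_*$, self-trapped bags of excess atoms form before the gap is reached. Thus $z_0$ is the tricritical point of the uniform states only.

Axial confinement changes the two couplings but leaves Eqs.~\ref{eq:f}, \ref{eq:P0general} and \ref{eq:Rc} intact. We give $g_a$ and $g_d$ for every value of $E_b/\hbar\omega_z$, provided that $E_F$ is small compared with both energies.

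We do not obtain a quantitative prediction for the existing data. These have $\cN=1$, $E_F$ comparable to $\hbar\omega_z$, modest $E_b/E_F$, and nonzero temperature. The core seen in Ref.~\cite{Ong} at $P=0.48$ is compatible with Eq.~\ref{eq:bound2}, but does not test it. The couplings fitted at 730 G in Ref.~\cite{Mitra} are $g_a=0.43$ and $g_d=0.40$, for which Eq.~\ref{eq:P0general} gives $0.31$. For the same $g_d$, Eq.~\ref{eq:g} gives $g_a=0.55$ and $P_0=0.66$.

In conclusion, one microscopic free energy accounts for the reduced radii, the reduced pressure and the critical imbalance for a balanced core. Its derivation rests on diagrammatic power counting and is not a mathematical proof. Given the limiting functional, the profiles and bounds follow without approximations beyond the local density approximation. Eliminating $z$ between Eqs.~\ref{eq:balanced} and \ref{eq:P0} relates $P_0$ to the pressure of the balanced gas, which offers a test in colder and more dilute layers.

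\widetext
\appendix
\section{Supplementary Information}

We first reduce the microscopic model to a functional for dimers and excess atoms. Next we find the trapped profiles for locally uniform states. We then bound the critical polarization for arbitrary states. The last part treats axial confinement.

\subsection{Large-$\cN$ Model: Couplings at the binding scale.}

With $\epsilon_k=\hbar^2k^2/2m$, the Hamiltonian is~\cite{NikolicSachdev,Veillette}
\begin{equation}
H=\sum_{i=1}^{\cN}\sum_{\sigma=1,2}\sum_{\bf k}\epsilon_k\,c^\dagger_{i\sigma{\bf k}}c_{i\sigma{\bf k}}
-\frac{\lambda}{\cN}\int d^2r\,B^\dagger B,\qquad
B=\sum_i\psi_{i2}\psi_{i1},\qquad
\frac1\lambda=\int\frac{d^2k}{(2\pi)^2}\frac1{2\epsilon_k+E_b}.
\end{equation}
For every $\cN$, there is one dimer, a flavor singlet with binding energy $E_b$. We decouple the interaction with a pair field $\Delta$ and integrate out the fermions. The action is then proportional to $\cN$, so each loop of $\Delta$ costs a factor $1/\cN$.

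Let $\mu_d=\mu_1+\mu_2+E_b$ be the dimer chemical potential, measured from threshold. We need $|\mu_1|,|\mu_d|\ll E_b$. Choose a cutoff $\epsilon_*$ equal to a small fixed fraction of $E_b$. Below it, the only propagating particles are dimers $\phi$, of mass $2m$, and majority atoms $\psi_i\equiv\psi_{i1}$. Their kinetic terms are fixed by Galilean invariance. The only marginal operators in 2D are the nonderivative quartic ones, and flavor symmetry and number conservation leave
\begin{equation}
\mathcal H_{\rm int}=\frac{\alpha}{\cN}\Big[\tfrac12g_d\,\phi^\dagger\phi^\dagger\phi\phi
+g_a\,\phi^\dagger\phi\sum_i\psi_i^\dagger\psi_i\Big].
\label{eq:EFT}
\end{equation}
An atom-atom term is absent at every cutoff, because two majority atoms in vacuum do not interact. Operators with more fields or derivatives are suppressed by powers of $E_F/E_b$.

At the scale $\epsilon_*$ there is no large logarithm, so the couplings take their leading-order values up to $O(1/\cN)$. Put $\xi_k=\epsilon_k+(E_b-\mu_d)/2$ and use $\int d^2k/(2\pi)^2=\alpha^{-1}\int d\epsilon$. The grand potential per flavor and unit area is
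\begin{equation}
\frac{|\Delta|^2}{\lambda}-\int\frac{d^2k}{(2\pi)^2}\Big(\sqrt{\xi_k^2+|\Delta|^2}-\xi_k\Big)
=-\frac{\mu_d|\Delta|^2}{2\alpha E_b}+\frac{|\Delta|^4}{4\alpha E_b^2}+\dots
\end{equation}
The first term identifies $|\Delta|^2=2\alpha E_bn$. The second is then $\alpha n^2$. The energy of a slow unpaired atom is raised by $|\Delta|^2/E_b=2\alpha n$. Hence
\begin{equation}
g_d(\epsilon_*)=2+O(1/\cN),\qquad g_a(\epsilon_*)=2+O(1/\cN).
\label{eq:initial}
\end{equation}

\subsection{Large-$\cN$ Model: Summation of the logarithms.}

We lower the cutoff from $\epsilon_*$ to a fixed multiple of $E_F$. Over this range the medium contributes only powers of $E_F/\epsilon$, so the logarithms are those of the vacuum. There all propagators are retarded, and only ladder diagrams renormalize the quartic couplings~\cite{FisherHohenberg}. For a contact interaction $U$ and reduced mass $m_r$, the ladder sum is
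\begin{equation}
\frac1{U(\epsilon)}=\frac1{U(\epsilon_*)}+\int_{\epsilon<\hbar^2k^2/2m_r<\epsilon_*}\frac{d^2k}{(2\pi)^2}\frac{2m_r}{\hbar^2k^2}
=\frac1{U(\epsilon_*)}+\frac{m_r}{m\alpha}\ln\frac{\epsilon_*}{\epsilon}.
\end{equation}
Two dimers have $m_r=m$. An atom and a dimer have $m_r=2m/3$. With $U=\alpha g/\cN$ and Eq.~\ref{eq:initial},
\begin{equation}
\frac1{g_d}=\frac12+\frac{L}{\cN}+O(1/\cN),\qquad
\frac1{g_a}=\frac12+\frac{2L}{3\cN}+O(1/\cN),
\label{eq:running}
\end{equation}
which is Eq.~\ref{eq:g}. Expanding in $1/\cN$ shows that these expressions collect the terms $(L/\cN)^j$ for all $j$. Rescaling either cutoff by a constant changes $z$ by $O(1/\cN)$. For the same reason, $z$ is constant across the cloud at this order.

The remaining theory contains no large logarithm, and its couplings $g_a,g_d$ are of order one. We write $\phi=\sqrt{\cN}\varphi$ and integrate out the $\cN$ majority fields. The action is again proportional to $\cN$, so the saddle point is exact up to $O(1/\cN)$. The grand potential per flavor is the minimum of
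\begin{equation}
\Omega[\varphi,\gamma]=\int d^2r\left[\frac{\hbar^2}{4m}|\nabla\varphi|^2+\frac{\alpha g_d}{2}|\varphi|^4-\mu_d|\varphi|^2\right]
+\Tr\left[\left(T+\alpha g_a|\varphi|^2-\mu_1\right)\gamma\right].
\label{eq:functional}
\end{equation}
Here $T=-\hbar^2\nabla^2/2m$, $n=|\varphi|^2$, and $0\le\gamma\le1$ is the one-body density matrix of the unpaired atoms. Uniform states give Eq.~\ref{eq:f}.

The ladder sum does not require large $\cN$. For $\cN=1$, we make the usual assumption that no cluster larger than the dimer is bound. The constants in Eq.~\ref{eq:running} are then set by few-body scattering lengths~\cite{Ngampruetikorn,BertainaGiorgini}. They are negligible for $L\gg1$, where the small couplings justify Eq.~\ref{eq:f}. In that limit the chemical potentials differ from $E_F$ at most by powers of $L$, so the relative error is $O(\ln L/L)$.

\subsection{Density profiles for locally uniform states.}

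We measure energies in units of $E_F$, densities in units of $E_F/\alpha$, and radii in units of $R_{TF1}=\sqrt{2E_F/m\omega_\perp^2}$. The trap potential is $V=\rho^2$. With $s=N_2/N_1$, the normalization conditions are
\begin{equation}
2\int n\,dV=s,\qquad 2\int u\,dV=1-s.
\label{eq:norm}
\end{equation}
At each point, $n\ge0$ and $u\ge0$ maximize
\begin{equation}
(\mu_d-2V)n+(\mu_1-V)u-\tfrac12u^2-g_anu-\tfrac12g_dn^2.
\label{eq:local}
\end{equation}
These are the Thomas-Fermi equations used in Ref.~\cite{Mitra}. We assume $g_d<2g_a$, $g_a\le2$ and $g_d\le2$, all of which hold for Eq.~\ref{eq:g}. In a balanced region, $-dn/dV=2/g_d$. In a fully polarized region, $u=\mu_1-V$, so that $R_1^2=\mu_1$.

First suppose $g_d>g_a^2$. Eq.~\ref{eq:local} is strictly concave. Where both densities are positive, its stationarity conditions give
\begin{equation}
-\frac{dn}{dV}=b\equiv\frac{2-g_a}{g_d-g_a^2},\qquad
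\frac{du}{dV}=c\equiv\frac{2g_a-g_d}{g_d-g_a^2},\qquad 1+c=g_ab.
\end{equation}
Both $b$ and $c$ are positive. Moving outward, the order is therefore balanced, mixed, fully polarized.

Suppose there is a core, and let $y$ be the dimer density at its edge. Since $u=0$ there, $\mu_1-R_c^2=g_ay$. The mixed shell has width $y/b$ in $V$. Thus $u(V)$ is a triangle with base $g_ay$ and height $cy/b$, and Eq.~\ref{eq:norm} gives
\begin{equation}
1-s=\frac{g_ac}{b}\,y^2=g_dP_0\,y^2,
\label{eq:triangle}
\end{equation}
with $P_0$ as in Eq.~\ref{eq:P0general}. The Gibbs-Duhem relation fixes the central pressure to be $(1+s)/2$~\cite{Ong}. In the core this pressure equals $g_dn(0)^2/2$. Therefore
\begin{equation}
n(0)=\sqrt{\frac{1+s}{g_d}},\qquad y=n(0)\sqrt{\frac{P}{P_0}},\qquad
R_c^2=\frac{g_d}{2}\,[\,n(0)-y\,],\qquad
R_2^2=R_c^2+\frac yb,\qquad R_1^2=R_c^2+g_ay.
\end{equation}
This solution requires $y<n(0)$, that is, $P<P_0$. It gives Eq.~\ref{eq:Rc}, and at $s=1$ it gives Eq.~\ref{eq:balanced}, with $\tilde p=1/n(0)^2$.

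For $P>P_0$ the mixed region reaches the center. Then $n=b(R_2^2-V)$, and $u=R_1^2-V-g_an$ for all $V<R_1^2$. Eq.~\ref{eq:norm} becomes $s=bR_2^4$ and $1-s=R_1^4-g_as$, so
\begin{equation}
R_1^4=1-(1-g_a)s,\qquad R_2^4=\frac sb,\qquad
n_2(0)=\sqrt{bs},\qquad n_1(0)=R_1^2+(1-g_a)\sqrt{bs}.
\end{equation}
The two solutions agree at $P=P_0$. As a check, the ideal gas corresponds to $g_a=1$, $g_d=2$, which gives $R_1=1$ and $R_2=s^{1/4}$.

Next suppose $g_d<g_a^2$. Eq.~\ref{eq:local} has no interior maximum, so either $n$ or $u$ vanishes. The pressures of the two pure phases are $(\mu_d-2V)_+^2/2g_d$ and $(\mu_1-V)_+^2/2$. The square root of the first falls faster with $V$, so the balanced phase lies inside. At the interface $g_dn^2=u^2$, and Eq.~\ref{eq:norm} gives $u=\sqrt{1-s}$ there. Hence
\begin{equation}
R_2^2=R_c^2=\frac{\sqrt{g_d}}{2}\left(\sqrt{1+s}-\sqrt{1-s}\right),\qquad
R_1^2=R_c^2+\sqrt{1-s}.
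\end{equation}
This is Eq.~\ref{eq:Rc} with $P_0=1$. For $g_d=2$ it reproduces Eqs.~(14b) and (14c) of Ref.~\cite{VanSchaeybroeck}.

Finally, Eq.~\ref{eq:g} gives
\begin{equation}
\frac{g_d}{g_a^2}=\frac{(1+z)^2}{2+3z},\qquad
\frac{g_a}{2-g_a}=\frac1z,\qquad
\frac{2g_a}{g_d}-1=\frac{1+2z}{1+z}.
\label{eq:ratios}
\end{equation}
The first ratio increases with $z$ and equals $1$ at $z_0$. The product of the other two is Eq.~\ref{eq:P0}.

\subsection{Critical polarization for arbitrary states.}

We set $\alpha=1$ and write $\mu_d=2\mu$, $\mu_1=\mu+h$. In the trap, $\mu=\mu_0-V$ and $h$ is constant. Let $p(\mu,h)$ be minus the minimum of Eq.~\ref{eq:functional} per unit area, taken over all states in a large box. It is convex and nondecreasing in both variables. Rescaling lengths shows that it is homogeneous of degree two.

The balanced state has density $\bar n=2\mu_+/g_d$ and pressure $p_b=2\mu_+^2/g_d$. By homogeneity and monotonicity, there is a number $\tau$ such that, for $\mu>0$, $p=p_b$ exactly when $h\le\tau\mu$. We show below that $\tau>0$. For $h>0$, homogeneity also gives
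\begin{equation}
\int_{-\infty}^{\infty}(p-p_b)\,d\mu=w\,h^3,
\end{equation}
where $w$ is a constant and the integrand vanishes outside $-h<\mu<h/\tau$.

Up to a common factor, $N_1+N_2=p(\mu_0,h)$ and $N_1-N_2=\partial_h\int_{-\infty}^{\mu_0}p\,d\mu$. When a core is present, these equal $2\mu_0^2/g_d$ and $3wh^2$. As $h$ increases at fixed $N_1+N_2$, the ratio $h/\mu_0$ increases. The polarization cannot decrease, by convexity. The core therefore disappears at
\begin{equation}
P_c=\tfrac32\,g_d\,w\,\tau^2.
\label{eq:Pcexact}
\end{equation}
No information about the phases outside the core has been used.

To bound $w$ and $\tau$, we use the Lieb-Thirring inequality~\cite{LiebThirring} for the sum of the moduli of the negative eigenvalues,
\begin{equation}
\Tr\,(T+W)_-\le\frac{\Lambda}{2}\int d^2r\,W_-^2.
\label{eq:LT}
\end{equation}
The semiclassical value is $\Lambda=1$. The sharp constant $\Lambda_*$ is at least the one-bound-state value, $1.074$~\cite{LiebThirring}. Read and Schulz~\cite{ReadSchulz} proved the sharp 1D inequality, $\Tr(-d^2/dx^2+W)_-\le(4/3\sqrt3\pi)\int\mathrm{tr}\,W_-^{3/2}$, for operator-valued $W$. Following Laptev and Weidl~\cite{LaptevWeidl}, we apply it in one direction and use the constant $3/16$ for exponent $3/2$ in the other. The product is $1/4\sqrt3\pi$, compared with the semiclassical $1/8\pi$. Thus Eq.~\ref{eq:LT} holds with $\Lambda=2/\sqrt3$.

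We drop the gradient term in Eq.~\ref{eq:functional} and apply Eq.~\ref{eq:LT} with $W=g_an-\mu_1$. Using uniform trial states for the opposite bound, we obtain
\begin{equation}
p_1\le p\le p_\Lambda,\qquad
p_\Lambda=\max_{n\ge0}\left[\mu_dn-\tfrac12g_dn^2+\tfrac12\Lambda(\mu_1-g_an)_+^2\right].
\end{equation}
Here $p_1$, the value at $\Lambda=1$, is the pressure of the previous subsection. Define $w_\Lambda$ and $\tau_\Lambda$ from $p_\Lambda$ in the same way as $w$ and $\tau$. Then
\begin{equation}
w_1\le w\le w_\Lambda,\qquad \tau_\Lambda\le\tau\le\tau_1,\qquad
\frac{P_c}{P_0}=\frac{w}{w_1}\left(\frac{\tau}{\tau_1}\right)^2.
\label{eq:sandwich}
\end{equation}

The equality $p_\Lambda=p_b$ holds if and only if $\sqrt\Lambda\,(\mu_1-g_an)_+\le\sqrt{g_d}\,|\bar n-n|$ for every $n\ge0$. On $0\le n\le\bar n$, the left side is convex and the right side is linear, so it suffices to test the endpoints. The test at $\bar n$ also makes the left side vanish for $n>\bar n$. Hence
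\begin{equation}
\tau_\Lambda=\frac{2}{g_d}\min\left(g_a,\sqrt{g_d/\Lambda}\right)-1,
\label{eq:tau}
\end{equation}
which is positive for $\Lambda=2/\sqrt3$ and all $z\ge0$.

For $z\ge2.1$, Eq.~\ref{eq:ratios} gives $g_d/g_a^2>1.157>2/\sqrt3$. Then $\tau_\Lambda=\tau=\tau_1$, and polarization sets in exactly at $\mu_1=g_a\bar n$, the single-atom gap. To find $w_\Lambda$, we repeat the derivation of Eq.~\ref{eq:triangle} with $u^2/2$ replaced by $u^2/2\Lambda$. At fixed $h$, the density $y$ and the base $g_ay$ are unchanged. The height becomes $\Lambda(2g_a-g_d)y/(2-\Lambda g_a)$. The area is $3w_\Lambda h^2$, so
\begin{equation}
1\le\frac{P_c}{P_0}\le\frac{w_\Lambda}{w_1}=\frac{\Lambda(2-g_a)}{2-\Lambda g_a}=\frac{\Lambda z}{1+z-\Lambda}.
\end{equation}
The right side decreases with $z$ and is $1.247$ at $z=2.1$. This proves Eq.~\ref{eq:bound1}.

For $z\le2.1$, put $r=2/\sqrt{g_d}=\sqrt{2+3z}$. Eq.~\ref{eq:tau} gives $\tau_1\le r-1$ and $\tau_\Lambda=\min(\tau_1,r/\sqrt\Lambda-1)$. By Eq.~\ref{eq:sandwich},
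\begin{equation}
P_c\ge P_0\left(\frac{r/\sqrt\Lambda-1}{r-1}\right)^2.
\end{equation}
The squared factor increases with $r$. It exceeds $0.58$ at $z=0$ and $0.78$ at $z=z_0$. We have $P_0=1$ for $z\le z_0$, and $P_0>0.79$ for $z_0\le z\le2.1$. This proves Eq.~\ref{eq:bound2}.

The condition $g_d\ge\Lambda_*g_a^2$ is also necessary for the balanced state to survive up to the gap. If it fails, there is a smooth, compactly supported $\delta n\le0$ with $\Tr(T+g_a\delta n)_->(g_d/2)\int\delta n^2$. Take $\mu_1=g_a\bar n$ and $n({\bf r})=\bar n+\kappa^2\delta n(\kappa{\bf r})$, and fill the bound states. For small $\kappa$, the energy gain is proportional to $\kappa^2$, while the gradient term is $O(\kappa^4)$. The bag therefore has negative energy, and it remains negative for slightly smaller $\mu_1$. This is a many-flavor form of impurity self-trapping~\cite{Bruderer}, and we make no such claim for $\cN=1$. Solving $(1+z_*)^2=\Lambda_*(2+3z_*)$ with $1.074\le\Lambda_*\le2/\sqrt3$ gives $1.84<z_*<2.1$.

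\subsection{Quasi-2D couplings.}

For $E_F\ll E_b,\hbar\omega_z$, the low-energy theory is still Eq.~\ref{eq:EFT}. The running now starts at the smaller of the two energies, so
\begin{equation}
\frac1{g_a}=\frac1{g_a^0(x)}+\frac{2L}{3\cN},\qquad
\frac1{g_d}=\frac1{g_d^0(x)}+\frac{L}{\cN},\qquad
x=\frac{E_b}{\hbar\omega_z},\qquad L=\ln\frac{\min(E_b,\hbar\omega_z)}{E_F}.
\end{equation}
The initial values follow from the dilute limit of mean-field theory with all axial levels~\cite{FischerParish}.

We set $\hbar=m=\omega_z=1$, so $\alpha=2\pi$, and call the axial coordinate $\zeta$. Let $K=k^2/2+\hat\nu+x/2$, where $\hat\nu$ is the axial quantum number. We regard the dimer wave function $\chi$ as a one-body operator. For a dimer at rest in its center-of-mass ground state, it obeys $K\chi+\chi K=D$ with $D=Ce^{-\zeta^2}$.

Expand $e^{-\zeta^2}$ in pairs of oscillator states with total quantum number $2j$. The summed squares of the coefficients equal $c_j/2$, where $c_j=\binom{2j}{j}4^{-j}$. A fraction $4^{-j}$ of this weight has a given atom in the lowest level. Define
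\begin{equation}
I(x)=\sum_{j\ge0}\frac{c_j}{x+2j}=\int_0^1\frac{t^{x-1}\,dt}{\sqrt{1-t^2}},\qquad
J(x)=\sum_{j\ge0}\frac{c_j4^{-j}}{x+2j}=\int_0^1\frac{t^{x-1}\,dt}{\sqrt{1-t^2/4}}.
\end{equation}
Since $\int d^2k\,(2\pi)^{-2}(k^2+E)^{-2}=1/4\pi E$, normalizing $\chi$ gives $C^2=8\pi/I$. To second order in the pair field $\sqrt n\,D$, the energy of a slow atom in the lowest level rises by $nC^2J/2$. Therefore
\begin{equation}
g_a^0=\frac{2J(x)}{I(x)}.
\end{equation}

A BCS state with pair amplitude $\sqrt n\,\chi$ has the density matrix $n\chi^2+n^2\chi^4+\dots$. Measured from the dimer threshold, its energy has no term linear in $n$. The next term is $n^2\,\Tr(2K\chi^4)=n^2\,\Tr(\chi^3D)$ per unit area, and it equals $\pi g_d^0n^2$.

We insert $\chi=\int_0^\infty ds\,e^{-sK}De^{-sK}$ three times and set $S=s_1+s_2+s_3$. The in-plane trace gives $e^{-xS}/4\pi S$. The axial trace is a Gaussian average for an oscillator of imaginary-time period $2S$, with $e^{-\zeta^2}$ inserted at the times $t=(0,\,s_1,\,2s_1+s_2,\,2s_1+2s_2+s_3)$. We obtain
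\begin{equation}
g_d^0=\frac{16}{I(x)^2}\int_0^\infty\frac{ds_1\,ds_2\,ds_3\;e^{-xS}}{S\,(1-e^{-2S})\sqrt{\det(1+A)}},\qquad
A_{ij}=\frac{\cosh(S-|t_i-t_j|)}{\sinh S},\quad i,j=1,\dots,4.
\end{equation}

For $x\to0$, large $S$ dominates, $A\to1$ and $I,J\to1/x$. Both couplings tend to $2$, as in Eq.~\ref{eq:initial}. For $x\to\infty$, $\det(1+A)\to4/S$ and $I^2\to\pi/2x$, which give
\begin{equation}
g_a^0\to\sqrt{\frac{32}{3\pi x}},\qquad g_d^0\to\frac{2}{\sqrt{\pi x}}.
\end{equation}
These agree with the 3D mean-field scattering lengths $8a/3$ and $2a$, averaged over the axial ground states. The conditions assumed below Eq.~\ref{eq:local} hold in both limits. For large $x$ and $L/\cN\to0$, $g_d/g_a^2\to3\sqrt{\pi x}/16$, which eventually exceeds $1$. Thus axial excitations alone can replace the density jump by a mixed shell and make $P_0<1$.

\end{document}
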